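\documentclass[aps,amsmath,amssymb]{revtex4-2}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Permanent memory of gravitational collapse in the multi-time correlations of a massive field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that multi-time correlations of Hawking radiation remember the collapse that formed the black hole. We determine exactly how much they remember, for a free scalar field of any mass $m>0$ in four dimensions, for all initial states and all measurements. A static detector of any size, active from time $T$ to time $\lambda T$, acquires as $T\to\infty$ precisely the information carried by outgoing particles with speed below $(\lambda-1)/(\lambda+1)$. For $\lambda=1$ it learns nothing about the initial state. For every $\lambda>1$ it distinguishes the actual state from the Unruh vacuum with probability tending to one, and it retains a non-decaying record of the date of the collapse and of every localized disturbance whose field escapes. The necessary couplings grow exponentially with $T$. We also prove that in the massless two-dimensional model where the proposal was made, no late-time measurement retains such a memory.
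\end{abstract}
\maketitle

A black hole formed by collapse emits radiation whose late-time spectrum depends only on the parameters of the hole \cite{Hawk,Wald}. The standard description of this regime is the Unruh vacuum \cite{Unruh}. It is usually justified by moving a fixed observable to later and later times. In that limit one obtains Hawking's flux \cite{FH,Bach99} and, for a massless field, all correlation functions of the Unruh vacuum \cite{GMS}. The decay of the corrections has been studied in two dimensions \cite{JAL} and in four \cite{Wilson,GZAF}.

Anastopoulos and Savvidou argued that thermality leaves open what can be learned from measurements at several times \cite{AnSav}. Xenos, Anastopoulos and Terzis pursued this idea for a massless field in a two-dimensional collapse model \cite{XAT}. They reported an unsuppressed term in the two-detector coincidence rate that depends on a parameter $D_0$ of the collapse. Multi-time correlations have since been examined for near-extremal collapse \cite{BKK} and in the presence of islands \cite{Wag}. Two questions remain within quantum field theory on a fixed background. Does any memory survive if the apparatus is switched on only at late times? If so, how much?

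Two older results suggest where to look. By the timelike tube theorem, the field in a thin world tube generates the observables of a much larger region \cite{Borchers,Stroh,SW}. By a theorem of Sadowski and Woronowicz, a forward light cone in Minkowski spacetime contains all observables of a massive theory \cite{SaWo,BuRo}. We borrow both ideas. They do not say what happens for a finite observation time, or in the presence of a horizon that absorbs part of the field and emits thermal noise. The tube theorem has recently been combined with gravitational charges to reconstruct black hole exteriors \cite{CPST}; no such charges are used here.

We answer both questions for a massive field in four dimensions. The result is an exact limit, optimized over all measurements. It replaces the single parameter and the two-detector observable of Ref.~\cite{XAT} by arbitrary initial states and correlations of every order. We also show that the massless model of Ref.~\cite{XAT} does not have this memory.

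\section{Late-time measurements in gravitational collapse}

We consider a smooth, globally hyperbolic spacetime whose exterior metric is
\begin{equation}
ds^2=N^2(dt^2-dx^2)-r^2d\Omega^2,\qquad N^2=1-2M/r,
\end{equation}
where $x$ is the tortoise coordinate. We write $\beta=8\pi M$ and make two assumptions.
\begin{enumerate}
\item Up to the Cauchy surface $\Sigma_-=\{t=0\}\cong\mathbb R^3$, the spacetime is that of a static star. Outside some fixed radius it is Schwarzschild at all times.
\item A later spacelike Cauchy surface $\Sigma$, equal to $\Sigma_-$ outside a compact set, crosses the horizon outside the matter. That is, a neighborhood of its portion $r\geq2M$, together with the part $\U$ of its future that has $r>2M$, is a region of Kruskal spacetime. We take this portion of $\Sigma$ to be spherically symmetric, with $t\geq0$.
\end{enumerate}
The interior of the star and its motion are otherwise arbitrary.

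The field obeys $P\phi:=(\Box+m^2)\phi=0$ with $m>0$. The in-vacuum $\Omega$ is the ground state of the static era, and we denote the corresponding state by $\rho_0$. An \emph{initial state} is any density matrix on the Fock space of $\Omega$.

The detector is at rest in a nonempty open set $B$ with compact closure in $r>2M$. The set $B$ may be as small as we like. The detector is active for $T<t<T'$. Its observables form the von Neumann algebra $\mathcal A_{T,T'}$ generated by the operators $e^{i\phi(F)}$, with $F$ real, smooth and compactly supported in $(T,T')\times B$. This algebra contains the multi-time correlations of all orders. For two states we define
\begin{equation}
\D_{T,T'}(\rho,\rho')=\sup_{0\leq X\leq1}|\rho(X)-\rho'(X)|, \label{dist}
\end{equation}
where $X$ ranges over the $C^*$-algebra of these generators. For initial states one may equally use $\mathcal A_{T,T'}$, by Kaplansky's density theorem. The best probability of identifying one of two equally likely states in a single run is $(1+\D_{T,T'})/2$.

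Linear couplings suffice to approach this optimum (compare Ref.~\cite{FJR}). Take probe oscillators $(q_k,p_k)$ with no free Hamiltonian and the coupling $\sum_kq_kF_k\phi$. Since the field commutator is a number, the evolution operator $S$ is $\exp[i\sum_kq_k\phi(F_k)]$ times a phase quadratic in the $q_k$. Hence there are known constants $c_{kl}$ such that
\begin{equation}
S^\dagger\Big(p_k-\sum_lc_{kl}q_l\Big)S=\phi(F_k)+p_k. \label{probe}
\end{equation}
The $p_k$ commute and can be prepared arbitrarily close to zero. So the operators $\phi(F_k)$, whether or not they commute, are transferred to the probes with arbitrary accuracy.

We first apply the criterion (\ref{dist}) to the model of Ref.~\cite{XAT}. In null coordinates, its exterior field is
\begin{equation}
\phi(u,v)=\phi_{\rm in}(v)-\phi_{\rm in}(p(u)),\qquad p(u)=-4M\big[1+W_0(D_0e^{-u/4M})\big], \label{2d}
\end{equation}
where $W_0$ is the Lambert function. A change $D_0\to D_0e^{d/4M}$ delays the outgoing radiation by a time $d$, so $D_0$ is the date of the collapse.

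\medskip\noindent\textbf{Proposition 1.} \emph{In the model (\ref{2d}), take any two initial density matrices and any two values of $D_0$. The distance (\ref{dist}) between the resulting states, taken over the entire region $u,v>T$, tends to zero as $T\to\infty$.}\medskip

The proof is in Appendix~\ref{app2d}. The memory term of Ref.~\cite{XAT} is computed with the detector's response function replaced by a constant, so its time integrals extend over the whole history, including the collapse. Proposition 1 shows that no experiment confined to late times has probabilities with a lasting dependence on $D_0$.

\section{Memory in late-time correlations}

A mass changes this conclusion. An \emph{outgoing packet} $f$ is a solution with a single spherical harmonic that sends nothing into the horizon, and whose frequency amplitude $a(\omega)$ is smooth and compactly supported in $\omega>m$. It defines an observable $\phi(f)$, a quadrature of the corresponding mode of outgoing particles. For $1\leq\lambda\leq\infty$, set
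\begin{equation}
\nu_\lambda=\frac{\lambda-1}{\lambda+1},\qquad \omega_\lambda=\frac{m}{\sqrt{1-\nu_\lambda^2}}=m\,\frac{\lambda+1}{2\sqrt\lambda}.
\end{equation}
We call $f$ \emph{slow} if $a$ is supported in $\omega<\omega_\lambda$, and \emph{fast} if it is supported in $\omega>\omega_\lambda$. Let $\mathcal R_\lambda$ be the von Neumann algebra generated by $e^{i\phi(f)}$ for slow $f$. It describes all particles that escape with speed below $\nu_\lambda$, whenever they were emitted. Let $\D_\lambda$ be the distance (\ref{dist}) on $\mathcal R_\lambda$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $T\to\infty$ with $T'/T\to\lambda\in[1,\infty]$. For all initial states $\rho,\rho'$,}
\begin{equation}
\lim\D_{T,T'}(\rho,\rho')=\D_\lambda(\rho,\rho'). \label{main}
\end{equation}
\emph{The same holds if the field is entangled with a reference system available to the observer. For every slow $f$ there are test functions $F_T$ in the window with $e^{i\phi(F_T)}\to e^{i\phi(f)}$ strongly. Moreover, $\bigcap_T\mathcal A_{T,\infty}=\mathcal R_\infty$.}\medskip

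The threshold has a simple meaning. A radar pulse sent at time $T$ reaches a particle at $x=\nu t$ and returns at time $T(1+\nu)/(1-\nu)$. The particles that count are those whose echo would arrive before $T'$. The limit does not depend on the size or position of the detector.

For $\lambda=1$ the algebra $\mathcal R_\lambda$ is trivial. Thus every experiment of duration $o(T)$ forgets the initial state. For $\lambda>1$, Eq.~(\ref{probe}) transfers any finite set of slow modes to the probes, together with their entanglement with a reference. A qubit written into such a mode before the collapse can therefore be recovered at arbitrarily late times.

The next theorem shows that the surviving information includes the collapse itself. Let $\rho_U$ be the Unruh vacuum, and let $\rho_d$ be the in-vacuum of the same collapse delayed by a Killing time $d$. For a real source $j\in C_0^\infty$ supported to the past of $\Sigma$, let $\rho^j$ be the state $e^{i\phi(j)}\Omega$. The source may lie inside the star before it collapses.

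\medskip\noindent\textbf{Theorem 2.} \emph{Let $T\to\infty$ with $T'/T\to\lambda>1$.}
\begin{enumerate}
\item[(a)] \emph{For every initial state $\rho$, $\D_{T,T'}(\rho,\rho_U)\to1$.}
\item[(b)] \emph{For every $d\neq0$, $\liminf\D_{T,T'}(\rho_0,\rho_d)>0$. This lower limit tends to $1$ as $|d|\to\infty$.}
\item[(c)] \emph{$\lim\D_{T,T'}(\rho_0,\rho^j)=0$ if and only if the classical retarded field of $j$ is confined to a bounded range of $r$ in $\U$. Otherwise the limit is positive, and it tends to $1$ as $j$ is scaled up.}
\end{enumerate}

Every open region to the past of $\Sigma$ from which a light ray escapes contains sources of the second kind in (c).

Parts (a) and (b) are already visible in two-time correlations. Let $f_s(t)=f(t-s)$, and let $F_T$ approximate the slow packet $f_s$ as in Theorem 1. Then
\begin{equation}
\lim_{T\to\infty}\big[\rho_d(\phi(F_T)^2)-\rho_U(\phi(F_T)^2)\big]=C_{\rm mem}(s-d),\qquad
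C_{\rm mem}(-\infty)=-2\int\frac{\Gamma_\ell|a|^2\,d\omega}{e^{\beta\omega}-1},\qquad C_{\rm mem}(+\infty)=0, \label{cmem}
\end{equation}
where $\Gamma_\ell(\omega)>0$ is the grey-body factor. This is a memory term of the kind sought in Ref.~\cite{XAT}. It depends on the date of the collapse, it does not decay, and it involves only the field at times later than $T$.

Reading this memory is expensive.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $f\neq0$ be slow. If $F_T$ is supported in $(T,\infty)\times B$ and $\|(\phi(F_T)-\phi(f))\Omega\|\to0$, then $\|F_T\|_{L^1}\geq e^{cT}$ for some $c>0$ and all large $T$. If $B$ is a spherical shell, the approximation can be achieved within the window of Theorem 1 with $\|F_T\|_{L^1}\leq e^{CT}$.}\medskip

This explains why the memory is missed when a fixed observable is moved to late times. Both the duration of the experiment and its coupling must grow with $T$.

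These results concern a free field on a fixed background, without backreaction. They do not resolve the information paradox. Equation (\ref{main}) shows that late-time correlations keep all the information in the slow outgoing particles and none besides, so they return nothing that was lost through the horizon. Within that limit, the distinction drawn in Refs.~\cite{AnSav,XAT} is real. Short experiments forget the initial state, while experiments lasting any fixed fraction of the age of the black hole retain a permanent record of it.

\appendix
\section*{Appendix}

\section{Comparison of the in-vacuum with the Hartle--Hawking state}

Let $E$ be the retarded minus the advanced Green operator. The operator $\phi(F)$ depends only on the solution $g=EF$, so we also write it as $\phi(g)$. We set $\mu(g)=\|\phi(g)\Omega\|^2$ and denote the associated real bilinear form by $\mu(g,g')$.

For $F$ supported in $\U$, the Cauchy data of $g$ on $\Sigma$ are compactly supported in $r>2M$, and all such data arise in this way. The same $F$ defines a solution on Kruskal spacetime with the same data. Let $\Sigma_0$ be the two-sided $t=0$ slice of Kruskal spacetime. We extend a neighborhood of the portion $r\geq2M$ of $\Sigma$ to a spacelike Cauchy surface $\Sigma_K$ of Kruskal spacetime that equals $\Sigma_0$ outside a compact set.

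In the exterior we expand solutions in real harmonics, with radial part $\psi/r$. Then $\ddot\psi+h^2\psi=0$, where
\begin{equation}
h^2=-\partial_x^2+V_\ell,\qquad V_\ell=N^2\Big(m^2+\frac{\ell(\ell+1)}{r^2}+\frac{2M}{r^3}\Big).
\end{equation}
A real solution is described by $z=(h^{1/2}\psi+ih^{-1/2}\dot\psi)/\sqrt2$, which evolves as $z(t)=e^{-iht}z$. The symplectic form is $\sigma(g,g')=2\,{\rm Im}\langle z,z'\rangle$, where brackets denote the $L^2$ product, summed over harmonics. The Hartle--Hawking covariance defines the time-translation invariant norm
\begin{equation}
\|g\|^2=\langle z,\coth(\beta h/2)z\rangle
=\tfrac12\langle\psi,h\coth(\beta h/2)\psi\rangle+\tfrac12\langle\dot\psi,h^{-1}\coth(\beta h/2)\dot\psi\rangle. \label{norm}
\end{equation}
Note that $|\sigma(g,g')|\leq2\|g\|\|g'\|$. Let $\K$ be the real Hilbert space with this norm, and $\K_\U$ the closure of $\{EF:F\in C_0^\infty(\U)\}$. Below, the Sobolev norm of Cauchy data means the norm of $H^{1/2}\oplus H^{-1/2}$.

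\medskip\noindent\textbf{Lemma 1.} \emph{For data compactly supported in the right half of $\Sigma_0$, $\|g\|$ is equivalent to the Sobolev norm on $\Sigma_K$. On $\K_\U$, the norms $\|g\|$ and $\mu(g)^{1/2}$ are equivalent.}\medskip

\noindent\emph{Proof.} Evolution between spacelike Cauchy surfaces that agree outside a compact set is bounded on $H^1\oplus L^2$, in both directions, by the energy estimate. Since it is symplectic, it is also bounded on the dual space $L^2\oplus H^{-1}$. By interpolation it preserves the Sobolev norm up to constants.

Let $h_-$ be the frequency operator of the static star. In terms of the data $(\varphi,\dot\varphi)$ on $\Sigma_-$,
\begin{equation}
\mu(g)=\tfrac12\langle\varphi,h_-\varphi\rangle+\tfrac12\langle\dot\varphi,h_-^{-1}\dot\varphi\rangle. \label{muin}
\end{equation}
Because $m>0$ and the lapse of the star is bounded above and below, $\|h_-\varphi\|_{L^2}$ is equivalent to the $H^1$ norm. By interpolation and duality, $\mu^{1/2}$ is equivalent to the Sobolev norm on $\Sigma_-$, and hence on $\Sigma$. For data supported in $r\geq2M$, the latter is equivalent to the Sobolev norm on $\Sigma_K$, and hence on $\Sigma_0$.

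It remains to compare this with Eq.~(\ref{norm}). We use the Euclidean description of the Hartle--Hawking state \cite{Jac,San,Ger}. Let $\mathcal E$ be the half $0\leq\theta\leq\beta/2$ of Euclidean Schwarzschild space. It is a smooth manifold with boundary $\Sigma_0$, and outside a compact set it is uniformly equivalent to a flat slab. With $\Psi=r\Phi$, its action is
\begin{equation}
I[\Phi]=\int_{\mathcal E}(|\nabla\Phi|^2+m^2\Phi^2)=\int_0^{\beta/2}d\theta\,\big(\|\partial_\theta\Psi\|_{L^2}^2+\|h\Psi\|_{L^2}^2\big).
\end{equation}
This is equivalent to the squared $H^1(\mathcal E)$ norm. The bifurcation sphere has codimension two, so smooth functions supported away from it are dense in $H^1(\mathcal E)$. Variational problems for $I$ can therefore be solved in the spectral representation of $h$, which gives
\begin{equation}
\min_{\Psi(0)=\psi,\ \Psi(\beta/2)=0}I=\langle\psi,h\coth(\beta h/2)\psi\rangle,\qquad
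\sup_\Psi\frac{\langle\dot\psi,\Psi(0)\rangle^2}{I}=\langle\dot\psi,h^{-1}\coth(\beta h/2)\dot\psi\rangle.
\end{equation}
The trace map $H^1(\mathcal E)\to H^{1/2}(\Sigma_0)$ is bounded and onto. So these two quantities are equivalent to the squared $H^{1/2}$ and $H^{-1/2}$ norms of the data, extended by zero to the left half of $\Sigma_0$. $\square$\medskip

Thus $g\mapsto\phi(g)\Omega$ identifies $\K_\U$ with a closed real subspace of the one-particle space of the in-vacuum. The identification preserves both norm convergence and weak convergence.

\section{Wave packets in the Schwarzschild exterior}

We use the standard scattering theory of the massive field on Schwarzschild spacetime \cite{DK,Bach94}, in its stationary form. For each $\ell$, the spectrum of $h$ is purely absolutely continuous. A complete orthonormal family of eigenfunctions consists of $R^{\rm out}_\omega$ for $\omega>m$ and $R^{\rm down}_\omega$ for $\omega>0$, with
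\begin{equation}
\sqrt{2\pi}R^{\rm out}_\omega\simeq\begin{cases}\mathsf t\,e^{i\omega x},\\ \sqrt{\omega/k}\,(e^{i\vartheta}+\mathsf r\,e^{-i\vartheta}),\end{cases}\qquad
\sqrt{2\pi}R^{\rm down}_\omega\simeq\begin{cases}e^{-i\omega x}+\mathsf r'e^{i\omega x},&x\to-\infty,\\ \mathsf t'e^{-i\vartheta},&x\to+\infty.\end{cases} \label{modes}
\end{equation}
Here $k=\sqrt{\omega^2-m^2}$ and $\vartheta=kx+(Mm^2/k)\ln x$. For $\omega<m$, $R^{\rm down}_\omega$ instead decays exponentially as $x\to+\infty$. The coefficients are smooth for $\omega\neq0,m$, and $\Gamma_\ell=|\mathsf t|^2=1-|\mathsf r|^2>0$. The remainders are $O(e^{x/2M})$ on the left and $O(\ln x/x)$ on the right, locally uniformly in $\omega$.

The complex conjugate eigenfunctions are $R^{\rm in}$ and $R^{\rm up}$, and $R^{\rm out}=\mathsf rR^{\rm in}+\mathsf tR^{\rm up}$. We also have $\sqrt{2\pi}R^{\rm out}_\omega=\mathsf tJ_{-\omega}$, where $J_\omega\simeq e^{-i\omega x}$ is the Jost solution at the horizon. Since $V_\ell=O(e^{x/2M})$ there, $J_\omega$ is analytic for ${\rm Im}\,\omega>-1/4M$. For such $\omega$, $e^{i\omega x}J_\omega(x)$ is bounded on left half-lines, locally uniformly in $\omega$.

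A \emph{packet} is a solution with $z=\int a(\omega)R_\omega\,d\omega$, where $R$ is one of these four families and $a$ is smooth with compact support avoiding $0$ and $m$.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $t\to+\infty$. For an out packet whose speeds $k/\omega$ lie in $[\nu_1,\nu_2]$, and any $\epsilon>0$, the $L^2$ norm of $z(t)$ outside $[(\nu_1-\epsilon)t,(\nu_2+\epsilon)t]$ tends to zero. For a down packet, $z(t,x)-\Theta(t+x)\to0$ in $L^2$, for some Schwartz function $\Theta$. The time-reversed statements hold for in and up packets.}\medskip

\noindent\emph{Proof.} Insert Eq.~(\ref{modes}) on $x<1$ and $x>1$. The contribution of the remainders is bounded by a fixed $L^2$ function of $x$, and it tends to zero pointwise by the Riemann--Lebesgue lemma. So it tends to zero in $L^2$. The term $e^{-i\omega(t+x)}$ gives $\Theta$. The phase $\vartheta-\omega t$ has $\omega$-derivative $x\omega/k-t+O(\ln x)$, which exceeds a multiple of $t+x$ in modulus outside the stated interval. The other phases obey such a bound on their whole half-lines. Repeated integration by parts bounds all these contributions by $C_n(t+|x|)^{-n}$. $\square$\medskip

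We need to cut off packets without losing control of the norm (\ref{norm}) at low frequency. For a packet $f$, put $w=h^{-2}\dot\psi$. For a cutoff $\chi(x)$, let $C_{\chi,t}f$ be the solution with data $(\chi\psi,\,h^2(\chi w))$ at time $t$. These data are supported in ${\rm supp}\,\chi$, and they equal those of $f$ on any open set where $\chi=1$. Also, $C_{\chi,t}+C_{1-\chi,t}=1$.

Both $\omega\coth(\beta\omega/2)$ and $\omega^3\coth(\beta\omega/2)$ are bounded by $C(1+\omega^4)$. Together with local elliptic regularity, this gives
\begin{equation}
\|C_{\chi,t}f\|\leq C\big(\|\chi\psi\|_{H^2}+\|\chi w\|_{H^2}\big)\leq C'\sum_{n=\pm1,\pm3}\|h^{n/2}z(t)\|_{L^2(Q)}. \label{cut}
\end{equation}
Here $Q$ is the unit neighborhood of ${\rm supp}\,\chi$, and we always use cutoffs with uniformly bounded derivatives. Each $h^{n/2}z$ is a packet with the same frequency support, so Lemma 2 applies to the right-hand side.

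\section{Derivation of the late-time algebra}

Let $K_{T,T'}\subset\K_\U$ be the closure of the set of solutions $EF$ with $F$ supported in the window. Let $K_\lambda$ be the closed span of the slow out packets. We prove two statements, for $T\to\infty$ and $T'/T\to\lambda$:
\begin{enumerate}
\item[(i)] every element of $K_\lambda$ is a norm limit of elements of $K_{T,T'}$;
\item[(ii)] every weak limit point of a bounded family $g_T\in K_{T,T'}$ lies in $K_\lambda$.
\end{enumerate}
In particular, (i) gives $K_\lambda\subset\K_\U$, which defines $\phi(f)$ for out packets. For finite $T'$ we write $t_*=(T+T')/2$, so that $(T'-T)/2=(\nu_\lambda+o(1))t_*$.

\subsection{Proof of (i)}

Let $\delta_B(y)$ be the distance from $y$ to $B$ in the optical metric $dx^2+r^2N^{-2}d\Omega^2$. Moving first along a sphere and then radially shows that $|\delta_B(y)-|x||\leq c$ for a constant $c$.

We use the Holmgren--John theorem \cite{John,Tataru}. It states that a distributional solution of a static wave equation with analytic coefficients that vanishes on $(T,T')\times B$ also vanishes on the diamond $T+\delta_B(y)<t<T'-\delta_B(y)$.

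If $\xi\in\K$ is orthogonal to $K_{T,T'}$, then $F\mapsto(\xi,EF)_\K$ is such a solution. Hence $K_{T,T'}$ contains $EH$ for every test function $H$ supported in the diamond. This is the tube argument of Ref.~\cite{Stroh}.

Let $\lambda$ be finite and $f$ slow. By Lemma 2 and Eq.~(\ref{cut}), there are $\epsilon>0$ and cutoffs $\chi$ supported in $[\epsilon t_*,(\nu_\lambda-\epsilon)t_*]$ such that $g_T=C_{\chi,t_*}f\to f$. Let $\eta$ be a smooth step from $0$ to $1$ in $|t-t_*|<1$. Then $g_T=EH$ with $H=P(\eta g_T)$, and $H$ is supported in the diamond for large $T$. So $g_T\in K_{T,T'}$.

Density gives (i) for finite $\lambda$. The case $\lambda=\infty$ follows because $K_{T,T'}$ increases with $T'$. The same argument shows that $K_\infty\subset K_{T,\infty}$ for each large $T$.

\subsection{Proof of (ii)}

Let $f$ be a down packet, and let $g=EF$ with $F$ supported in $(T,\infty)\times B$. For large $t$, the data of $g$ are supported in $x\geq T-t-c$. Choose $\chi=1$ on a neighborhood of that half-line, with support in $x\geq T-t-c-1$. Then $\sigma(f,g)=\sigma(C_{\chi,t}f,g)$. Letting $t\to\infty$ in Eq.~(\ref{cut}), we obtain
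\begin{equation}
|\sigma(f,g)|\leq C\|g\|\sum_n\|\Theta_n\|_{L^2(T-c-2,\infty)},
\end{equation}
where $\Theta_n$ is the profile of $h^{n/2}z$ in Lemma 2. The bound extends to all $g\in K_{T,\infty}$, and the sum tends to zero as $T\to\infty$.

Next let $\lambda$ be finite and $f$ a fast out packet. For $F$ in the window, the data of $EF$ at time $t_*$ are supported in $|x|\leq(T'-T)/2+c$. Take $\chi=1$ near this interval, with support in its unit neighborhood. Lemma 2 and Eq.~(\ref{cut}) give $\|C_{\chi,t_*}f\|\to0$. So again $|\sigma(f,g)|\leq o(1)\|g\|$, uniformly on $K_{T,T'}$.

A weak limit point $g$ is therefore symplectically orthogonal to all down packets and all fast out packets. These families are invariant under $z\to iz$, so the vector $z$ of $g$ is $L^2$-orthogonal to them. By completeness it has only an out amplitude, supported in $m\leq\omega\leq\omega_\lambda$. On this range the norm (\ref{norm}) is equivalent to the $L^2$ norm, so $g\in K_\lambda$.

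\subsection{From solutions to observables}

For a closed real subspace $K$ of a one-particle space, let $\mathcal R(K)$ be the von Neumann algebra generated by the Weyl operators $W(\xi)$ with $\xi\in K$. We use Araki's duality $\mathcal R(K)'=\mathcal R(K')$, where $K'=iK^\perp$ and $\perp$ is the real orthogonal complement \cite{Araki}. The next lemma is an instance of convergence in the Effros--Mar\'echal topology \cite{HW}.

\medskip\noindent\textbf{Lemma 3.} \emph{Suppose that closed real subspaces $K_T$ and $K$ satisfy (i) and (ii). For any two density matrices, the distance on $\mathcal R(K_T)$ converges to the distance on $\mathcal R(K)$. The same holds with a reference system.}\medskip

\noindent\emph{Proof.} The distance is half the supremum of $(\rho-\rho')(X)$ over self-adjoint $X$ with $\|X\|\leq1$.

For the lower bound, Kaplansky's theorem lets us nearly attain the supremum on $\mathcal R(K)$ with a finite combination $X$ of Weyl operators. Replace their arguments by the approximants from (i). This gives self-adjoint $X_T\in\mathcal R(K_T)$ that converge strongly to $X$. Truncating their spectra to $[-1,1]$ by a continuous function preserves this convergence.

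For the upper bound, let $\Pi_T$ be the real orthogonal projection on $K_T$. If $\xi\perp K$, then (ii) gives $\|\Pi_T\xi\|^2=(\xi,\Pi_T\xi)\to0$. Hence every $\xi'\in K'$ is a norm limit of vectors $\xi'_T\in K'_T$. Let $X_T$ lie in the unit ball of $\mathcal R(K_T)$, and let $X$ be a weak limit point. We have $[X_T,W(\xi'_T)]=0$, and $W(\pm\xi'_T)\to W(\pm\xi')$ strongly. So $[X,W(\xi')]=0$, and $X\in\mathcal R(K)$ by duality. Applying this to nearly optimal $X_T$ gives the upper bound.

With a reference system, the coefficients of the Weyl operators become reference operators and the argument is unchanged. $\square$\medskip

Lemma 1 transfers (i) and (ii) to the one-particle space of the in-vacuum, so Lemma 3 gives Eq.~(\ref{main}). Statement (i) gives the test functions $F_T$ and the inclusion $\mathcal R_\infty\subset\mathcal A_{T,\infty}$. The upper-bound argument with a constant family $X_T$ gives $\bigcap_T\mathcal A_{T,\infty}\subset\mathcal R_\infty$. This proves Theorem 1.

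\section{Derivation of the memory terms}

\subsection{The onset of Hawking radiation}

The Unruh vacuum is the Gaussian state in which the in modes are empty and the up modes are thermal. Its covariance obeys $\mu_U(g)\leq\|g\|^2$. On an out packet it is
\begin{equation}
\mu_U(f)=\int\Big(1+\frac{2\Gamma_\ell}{e^{\beta\omega}-1}\Big)|a|^2d\omega.
\end{equation}
The second limit in the next lemma is the Hawking effect. We prove it in our setting, following the idea of Ref.~\cite{FH}.

\medskip\noindent\textbf{Lemma 4.} \emph{For every out packet, $\mu(f_s)\to\int|a|^2d\omega$ as $s\to-\infty$, and $\mu(f_s)\to\mu_U(f)$ as $s\to+\infty$.}\medskip

\noindent\emph{Proof.} Let $s\to-\infty$. By Lemma 2, $f_s$ differs by $o(1)$ from $y_s=C_{\chi,0}f_s$, with $\chi$ supported in $[\epsilon|s|,|s|]$. In this region $\Sigma_-$, $\Sigma$ and $\Sigma_0$ coincide, and $h_-^2=h^2$ as differential operators. By Eq.~(\ref{muin}),
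\begin{equation}
2\mu(y_s)=\langle\chi\psi,h_-\chi\psi\rangle+\langle\chi w,h_-^3\chi w\rangle. \label{far}
\end{equation}

By finite propagation speed, $\cos(th_-)$ and $\cos(th)$ agree on $\chi\psi$ and $\chi w$ for $|t|<\epsilon|s|-c$. So the expectation values of $G(h_-)$ and $G(h)$ in these vectors differ by $o(1)$, for every even Schwartz function $G$. Such functions approximate $|\omega|$ and $|\omega|^3$ uniformly relative to the weight $1+\omega^4$, and the $H^2$ norms of $\chi\psi$ and $\chi w$ are bounded. We may therefore replace $h_-$ by $h$ in Eq.~(\ref{far}). This gives the first limit.

Let $s\to+\infty$. Write $f_s=f_s^{\rm in}+f_s^{\rm up}$, with amplitudes $\mathsf ra$ and $\mathsf ta$. Approximate $f^{\rm in}_s$ by a distant $y_s$ as above, so that $\mu(y_s)\to\int|\mathsf ra|^2$. Put $g_s=f_s-y_s\in\K_\U$. Then $g_s=f_s^{\rm up}+o(1)$, and $g_s\to0$ weakly by the Riemann--Lebesgue lemma.

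By Lemma 2, $g_s$ is within $o(1)$ of a solution whose data on $\Sigma_0$ are supported in the right half, in $x\leq0$. The data of that solution on $\Sigma_K$ lie in a fixed compact set. Let $\zeta$ be a compactly supported cutoff on $\Sigma_K$ equal to one near that set. By Lemma 1, multiplying the data of $g_s$ by $\zeta$ changes $g_s$ by $o(1)$ and keeps it in $\K_\U$.

The in-vacuum is Hadamard \cite{SV,FSW}. So is the Hartle--Hawking state of a massive field on Kruskal spacetime, including across the horizon \cite{San,Ger}. Their two-point functions thus differ by a smooth kernel near $\Sigma\cap\{r\geq2M\}$. Since $\zeta g_s$ tends weakly to zero and has support in a fixed compact set,
\begin{equation}
\mu(\zeta g_s)=\|\zeta g_s\|^2+o(1)\to\int|\mathsf ta|^2\coth(\beta\omega/2)\,d\omega.
\end{equation}

Finally, the data of $\zeta g_s$ on $\Sigma_-$ are bounded in Sobolev norm and supported in a fixed compact set. The cross term $\mu(\zeta g_s,y_s)$ pairs them with $h_-\chi\psi$ and $h_-\chi w$. These functions are bounded in $H^1$ and tend weakly to zero, so they tend to zero in $H^{1/2}_{\rm loc}$ by Rellich's theorem. The cross term therefore vanishes in the limit. Adding the two diagonal terms gives $\mu_U(f)$. $\square$\medskip

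The covariance of $\rho_d$ is $g\mapsto\mu(g_{-d})$. Both it and $\mu_U$ are continuous in the norm (\ref{norm}) on the late windows. Statement (i) then gives Eq.~(\ref{cmem}), with $C_{\rm mem}(s)=\mu(f_s)-\mu_U(f)$.

\subsection{Proof of Theorem 2(a) and 2(b)}

Fix a compact interval in $(m,\omega_\lambda)$, and let $\gamma>0$ be the minimum of $2\Gamma_0/(e^{\beta\omega}-1)$ on it. Choose $n$ out packets $f^1,\dots,f^n$ with $\ell=0$, unit $L^2$ amplitudes and disjoint frequency supports in this interval. The operators $\phi(f^k_s)$ commute. Define
\begin{equation}
X_s=\frac1n\sum_{k=1}^n\cos\phi(f^k_s).
\end{equation}
In the Unruh vacuum, the $\phi(f_s^k)$ are independent Gaussian variables of variance at least $1+\gamma$. So $X_s$ has mean at most $e^{-(1+\gamma)/2}$ and variance at most $1/n$.

As $s\to-\infty$, the translate $f_s$ of any out packet tends weakly to zero. By Lemma 4, $e^{i\phi(f_s)}$ then converges weakly to $\exp(-\frac12\int|a|^2)$ times the identity, as one checks on coherent vectors. Apply this to $\pm f^k$ and $\pm f^k\pm f^l$. In every initial state, the mean of $X_s$ tends to $e^{-1/2}$, and its limiting variance is at most $1/n$.

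Fix $s$ sufficiently negative and replace the $f^k_s$ by their approximants in the window. This changes the mean and variance in both states by $o(1)$ as $T\to\infty$. By Chebyshev's inequality, a continuous step function of the resulting operator separates the states with error $O(1/n)$. Letting $n\to\infty$ proves (a).

For (b), take a nonzero slow packet $f$. By Lemma 4, the function $s\mapsto\mu(f_s)$ has different limits at $\pm\infty$, so it is not periodic. Hence $\mu(f_s)\neq\mu(f_{s-d})$ for some $s$. The approximants of $\cos\phi(f_s)$ then separate $\rho_0$ from $\rho_d$ by a fixed amount.

As $|d|\to\infty$, Lemma 4 shows that $X_{d/2}$ has the Unruh mean and variance in one of these two states, and the vacuum mean and variance in the other. The argument for (a) then shows that the lower limit of the distance tends to one.

\subsection{Proof of Theorem 2(c)}

Let $\varphi=Ej$. In $\rho^j$, the variable $\phi(F)$ is shifted from its vacuum distribution by $\pm\int F\varphi$. By Theorem 1, the limiting distance vanishes exactly when this shift vanishes on $K_\lambda$. If it does not vanish, scaling up $j$ separates two Gaussians of fixed variance arbitrarily well.

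Let $\eta$ be a smooth step from $0$ to $1$ between $\Sigma$ and a later Cauchy surface, and put $Z=P(\eta\varphi)$. This source has compact support. For $F$ supported later than $Z$, we have $\int F\varphi=-\int Z\,EF$.

In each exterior harmonic, $Z$ gives a source $Z_\ell(t,x)$ for the operator $\partial_t^2+h^2$. It is supported where $t\geq0$, $x\leq x_1$ and $t+x$ is bounded, for some $x_1$. It is also $O(e^{x/2M})$, because it carries a factor $N^2$. Hence $\int\|Z_\ell(t)\|_{L^2}dt<\infty$. Since $\|\psi(t)\|_{L^2}\leq C\|g\|$, the formula for the shift extends by continuity to out packets. Up to a nonzero constant, it equals
\begin{equation}
{\rm Re}\int a(\omega)\,\omega^{-1/2}\,\mathsf t(\omega)\,\overline{\alpha(\omega)}\,d\omega,\qquad
\alpha(\omega)=\int dt\,dx\,e^{i\omega t}J_\omega(x)Z_\ell(t,x).
\end{equation}
The function $\alpha$ is analytic for ${\rm Im}\,\omega>-1/4M$. So the shift vanishes on $K_\lambda$ if and only if $\alpha\equiv0$ in every harmonic.

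For ${\rm Im}\,\omega>0$, the Fourier--Laplace transform of the radial part of $\eta\varphi$ is $(h^2-\omega^2)^{-1}$ applied to the transform of $Z_\ell$. For $x>x_1$, the Green function formula shows that it equals $\alpha(\omega)$ times a nonzero decaying solution. Thus $\alpha\equiv0$ in every harmonic if and only if $\eta\varphi$ vanishes at large $x$, and in that case it vanishes for all $x>x_1$. Since $(1-\eta)\varphi$ has compact support in the future of $\Sigma$, this proves (c).

The value of $x_1$ can be chosen uniformly for all sources in a small neighborhood. If they were all confined, the retarded Green function from that neighborhood would vanish for $x>x_1$ at late times. This is impossible if a light ray escapes from the neighborhood, because the Green function is singular along that ray.

\section{Derivation of the bounds on the coupling}

In this section we set $M=1$.

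\emph{Lower bound.} Let $f$ have amplitude $a$, and put $b=(2\pi\omega)^{-1/2}\mathsf ta$. Let $I\subset(m,\infty)$ be a compact interval containing the $\delta$-neighborhood of ${\rm supp}\,b$, for some $\delta>0$. Let $b_T$ be the convolution of $b$ with $\sqrt{T/\pi}\,e^{-T\omega^2}$. Define an out vector $z_T$ by
\begin{equation}
(e^{-iht}h^{-1/2}z_T)(x)=\int_Ib_T(\omega)J_{-\omega}(x)e^{-i\omega t}d\omega. \label{zT}
\end{equation}
Then $z_T$ converges in $L^2$ to the vector $z$ of $f$.

Deform $I$ into three sides of a rectangle of depth $\epsilon<\min(\delta,1)$ in the lower half-plane. For $t\geq T$ and $x$ in the detector, the integrand is $O(\sqrt Te^{-T(\epsilon-\epsilon^2)})$ on the bottom and $O(\sqrt Te^{-T(\delta^2-\epsilon^2)})$ on the sides. So the function (\ref{zT}) is $O(e^{-2cT})$ there, for some $c>0$.

The vector of $EF$ is $z_F=(i/\sqrt2)\int dt\,e^{iht}h^{-1/2}(rN^2F)$. Hence
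\begin{equation}
|\langle z_T,z_{F_T}\rangle|\leq Ce^{-2cT}\|F_T\|_{L^1}.
\end{equation}
By Lemma 1 the left-hand side tends to $\langle z,z\rangle>0$. This gives the lower bound.

\emph{Upper bound.} By shortening the window, we may assume that $\lambda$ is finite and $f$ is still slow. Take the radial source $H$ from the proof of (i). It is bounded in $L^2$ and supported in $|t-t_*|\leq1$, $\epsilon t_*-1\leq x\leq(\nu_\lambda-\epsilon)t_*+1$.

Solve $(\partial_t^2+h^2)Y=H$ as an evolution equation in decreasing $x$, starting from $Y=0$ to the right of this support. Let $\zeta(x)$ step from $0$ to $1$ inside the shell $B$. Then
\begin{equation}
F_T=H-(\partial_t^2+h^2)(\zeta Y)=2\zeta'\partial_xY+\zeta''Y
\end{equation}
generates the same solution as $H$, because $\zeta Y$ has compact support. By finite propagation speed, $F_T$ is supported in $B$ and in $|t-t_*|\leq(\nu_\lambda-\epsilon)t_*+C$, which lies inside the window for large $T$.

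Since $V_\ell$ is bounded, Gronwall's inequality in $x$ gives $\int(Y^2+\dot Y^2+(\partial_xY)^2)\,dt\leq e^{CT}$ on the shell. This proves Theorem 3.

\section{The massless two-dimensional model}\label{app2d}

For $F$ supported in $u,v>T$, Eq.~(\ref{2d}) gives $\phi(F)=\int G(y)\,\partial_y\phi_{\rm in}(y)\,dy$. Here $G\in C_0^\infty(\mathbb R)$, and $G'$ is supported in $(p(T),-4M)\cup(T,\infty)$. The function $G$ need not vanish between these two intervals, so the zero mode of the non-derivative coupling is included. The one-particle norm is that of $\dot H^{1/2}(\mathbb R)$, and the symplectic form is proportional to $\int G_0G'$.

Every $G_0\in C_0^\infty(\mathbb R\setminus\{-4M\})$ is symplectically orthogonal to all these $G$ once $T$ is large, because $p(T)\to-4M$. Such functions $G_0$ are dense in $\dot H^{1/2}$, since a point has zero capacity in this space. Conditions (i) and (ii) therefore hold with $K=\{0\}$. By Lemma 3, any two initial density matrices become indistinguishable.

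A model with a different $D_0$, and possibly different origins of $u$ and $v$, has the field $\phi_{\rm in}(v+b)-\phi_{\rm in}(p(u-d))$ for some constants $b$ and $d$. In the variable $y=-1-p/4M$, the map $p(u)\mapsto p(u-d)$ is $y\mapsto W_0(e^{d/4M}ye^y)$. It is analytic at $y=0$, with positive derivative.

There is therefore an increasing diffeomorphism $\theta$ of $\mathbb R$ with $\theta(p(u))=p(u-d)$ for large $u$, and $\theta(v)=v+b$ for large $|v|$. It extends to a smooth diffeomorphism of the circle, so its action on $\partial\phi_{\rm in}$ is unitarily implemented in Fock space \cite{Segal}. At late times, any initial state of the second model thus gives the same probabilities as some density matrix of the first. Proposition 1 now follows from the preceding paragraph.

\end{document}
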